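\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\rk}{\mathsf{rank}\,}
\newcommand{\ncpa}{\mathsf{Adv}^{\mathrm{ncpa}}}
\newcommand{\cca}{\mathsf{Adv}^{\mathrm{cca}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}

\title{Generalized Feistel networks with a bounded number of rounds\\
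and the optimal security bound\\ for round functions on $N$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EE$ be a generalized Feistel network with $w$ branches whose round functions are independent, secret and random on a field with $N$ elements. We prove that a number of rounds independent of $N$ makes $\EE$ secure against $q$ adaptive encryption and decryption queries until $q$ reaches a constant multiple of $N$. The distinguishing advantage is at most $2^{13}w^2q/N$ after $10w^2$ rounds for type 1, $20w$ rounds for type 2, and $10(w+2)$ rounds for type 3. For fixed $w$ this range of $q$ is optimal up to a constant factor, and the numbers of rounds are optimal up to an absolute constant factor. The known coupling bounds need on the order of $\log N$ rounds to reach the same range. The results come from one theorem about linear networks that diffuse. It allows random permutations as round functions, and it also covers expanding Feistel networks and the structures of SM4 and MISTY.
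\end{abstract}

\section{Introduction}

\emph{Throughout, $\FF$ is a finite field with $N$ elements, and $\VV=\FF^w$ for some $w\ge2$.}
Luby and Rackoff \cite{LR} showed that four rounds of the Feistel network, with independent random round functions on $N$ points, cannot be told from a random permutation with $q\ll\sqrt N$ queries. Patarin \cite{P1} extended this to $q\ll N$ for six rounds (see also \cite{CDNPS}). Against an adversary of unbounded computing power no fixed number of rounds can do better, because the entire key has only $O(N\log N)$ bits.

Many block ciphers have more than two branches. The generalized Feistel networks of types 1, 2 and 3 were introduced by Zheng, Matsumoto and Imai \cite{ZMI}, and they are the models for CAST-256, CLEFIA and MARS. Hoang and Rogaway \cite{HR} proved that these networks, and the unbalanced networks of \cite{SK}, are secure far beyond $\sqrt N$ queries. With a number of rounds proportional to a parameter $t$, their coupling argument bounds the advantage by an expression of the shape
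\begin{equation}\label{eq:coupling}
\frac{2q}{t+1}\left(\frac{cq}{N}\right)^{t},
\end{equation}
where $c$ depends on $w$. Shen, Guo and Wang \cite{SGW} lowered the number of rounds required for each $t$, and as far as we know theirs are the best bounds available for $w\ge 3$. The expression \eqref{eq:coupling} is small for $q$ up to about $N^{t/(t+1)}$, so reaching a constant multiple of $N$ takes on the order of $\log N$ rounds. This leaves the question of whether a number of rounds independent of $N$ is enough, as it is for two branches. We show that it is.

In this paper, we
\begin{itemize}
\item[{\rm(i)}] define $d$-diffusive networks by three conditions of linear algebra, and find $d$ for the standard families (\emph{Definition \ref{D:diff} and Proposition \ref{P:table}});
\item[{\rm(ii)}] write every bounded function of $q$ distinct points as a sum of degenerate functions with controlled sup norms (\emph{Lemma \ref{L:hoeff}}), and show that a degenerate function detects only those trajectories in which every query collides with another (\emph{Lemma \ref{L:cancel}});
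\item[{\rm(iii)}] bound from below the rank of the linear system that such collisions impose (\emph{Proposition \ref{P:rank}});
\item[{\rm(iv)}] prove the security bounds stated next (\emph{Section \ref{S:security}}), and show in what sense they are optimal (\emph{Section \ref{S:optimal}}).
\end{itemize}

A \emph{call} is one use of one round function. The advantages $\ncpa$ and $\cca$, for nonadaptive chosen-plaintext and adaptive chosen-ciphertext attacks, are recalled in Section \ref{S:notation}.

\begin{thm}\label{T:main}
Let $\EE$ be a $d$-diffusive network on $\VV$, and let $\ell\in\ZZ_{\ge1}$.
\begin{itemize}
\item[{\rm(a)}] If $\EE$ has at least $10d\ell$ calls, then $\ncpa_{\EE}(q)\le\frac12\,(2^{13}d\,q/N)^{\ell}$.
\item[{\rm(b)}] If in addition $\EE^{-1}$ is $d'$-diffusive and $\EE$ has at least $10(d+d')\ell$ calls, then
$$\cca_{\EE}(q)\le\big(2^{13}\max(d,d')\,q/N\big)^{\ell}.$$
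\end{itemize}
\end{thm}

Taking $\ell=1$ and inserting the values from Proposition \ref{P:table} gives the following.

\begin{thm}\label{T:families}
For each network below, the stated number of rounds makes the corresponding advantage at most $2^{13}w^2q/N$, for all $q$ and $N$.
$$
\begin{array}{l|cc}
 & \text{\rm rounds for ncpa} & \text{\rm rounds for cca}\\ \hline
\text{\rm type 1} & 10w & 10w^2\\
\text{\rm type 2 ($w$ even)} & 10w & 20w\\
\text{\rm type 3} & 10w & 10(w+2)\\
\text{\rm expanding} & 10w & 20w\\
\text{\rm SM4 structure ($w\ne1$ in $\FF$)} & 10w & 20w\\
\text{\rm MISTY structure ($w=2$)} & 20 & 40
\end{array}
$$
\end{thm}

Several ingredients of the proof have a history. The decomposition in (ii) is a form of Hoeffding's \cite{H}, which was developed for sampling without replacement in \cite{ZC,BG}. We need it for nonsymmetric functions and in the sup norm, so we prove it. Charging only for collisions that are not forced by earlier ones is an idea of Broder and Shamir \cite{BS}, and it is used for CBC-MAC in \cite{BPR}. The sets of queries that survive in (ii) resemble the stopping sets of coding theory \cite{DPTRU}. The passage from (a) to (b) is the composition principle of Maurer, Pietrzak and Renner \cite{MPR}, which we use in the form given in \cite{CPS}. All of the proofs are included.

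\section{Networks and Their Diffusion}

\subsection{Notation}\label{S:notation}

We write $[q]=\{1,\dots,q\}$ and $(N)_j=N(N-1)\cdots(N-j+1)$, and $\|F\|$ denotes the sup norm. For a set partition $\sigma$, the number of blocks is $|\sigma|$. If $K$ is a union of blocks, then $|\sigma|_K$ is the number of blocks inside $K$. We write $\sigma\preceq\tau$ if $\sigma$ refines $\tau$.

For a finite set $S$, let $\Omega_S\subseteq\VV^S$ be the set of tuples with distinct entries, and put $\Omega=\Omega_{[q]}$. Permutations of $\VV$ act on tuples entrywise. For a random permutation $\EE$ of $\VV$, the quantity $\ncpa_\EE(q)$ is the maximum over $z\in\Omega$ of the total variation distance between the law of $\EE(z)$ and the uniform law on $\Omega$. The quantity $\cca_\EE(q)$ is the largest advantage with which an adversary, making $q$ adaptive queries to a permutation and its inverse, distinguishes $\EE$ from a uniformly random permutation of $\VV$.

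\subsection{Calls and networks}

A \emph{call} is specified by a linear form $\lambda\in\VV^*$, a vector $e\in\VV$ with $\kappa:=\lambda(e)\in\{0,1\}$, and a random map $f:\FF\to\FF$. It acts on a \emph{state} $z\in\VV$ by
\begin{equation}
z\mapsto z+\xi e,\qquad\text{where}\quad x=\lambda(z),\quad y=f(x),\quad \xi=y-\kappa x .
\end{equation}
We refer to $x$, $y$ and $\xi$ as the \emph{input}, the \emph{output} and the \emph{increment}. When $\kappa=0$, the map $f$ is either a uniformly random function or a uniformly random permutation. When $\kappa=1$, it is a uniformly random permutation, and the call replaces $\lambda(z)$ by $f(\lambda(z))$. Every call permutes $\VV$. Its inverse is the call $(\lambda,-e,f)$ if $\kappa=0$, and the call $(\lambda,e,f^{-1})$ if $\kappa=1$.

A \emph{network} is a composite of calls $(\lambda_m,e_m,f_m)$, indexed by consecutive integers, with the $f_m$ independent. The inverse of a network is again a network. Public invertible linear maps between the calls give nothing new, since a change of coordinates moves them to the end, where they affect neither advantage.

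Write $m\to m'$ if $m<m'$ and $\lambda_{m'}(e_m)\ne0$. Write $m\reach m'$ if a nonempty path of such arrows leads from $m$ to $m'$.

\begin{definition}\label{D:diff}
A network is \emph{$d$-diffusive} if
\begin{itemize}
\item[(D1)] any $d$ consecutive vectors $e_m$ span $\VV$;
\item[(D2)] any $d$ consecutive forms $\lambda_m$ span $\VV^*$;
\item[(D3)] $m\reach m'$ whenever $m'-m\ge d$.
\end{itemize}
\end{definition}

Thus $d$ measures the time needed for full diffusion (compare \cite{SM}). Any run of consecutive calls in a $d$-diffusive network is $d$-diffusive.

\subsection{The standard families}

We keep the branches $z_i$, $i\in\ZZ/w\ZZ$, in fixed positions instead of rotating them after each round.

\begin{examples}\label{E:families}
(1) \emph{Type 1.} Round $m$ adds $f_m(z_m)$ to $z_{m+1}$.

(2) \emph{Type 2.} Here $w$ is even. Round $r$ adds $f_{r,i}(z_i)$ to $z_{i+1}$ for every $i\equiv r \pmod 2$. We order these calls by $i\in\{0,\dots,w-1\}$.

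(3) \emph{Type 3.} Round $r$ adds $f_{r,i}(z_i)$ to $z_{i+1}$ for $i=r+w-2,\,r+w-3,\dots,r$, in that order.

(4) \emph{Expanding.} Round $r$ adds $f_{r,i}(z_r)$ to $z_i$ for $i=r+1,\dots,r+w-1$. For random functions, this is the unbalanced network whose round function maps $\FF$ to $\FF^{w-1}$.

(5) \emph{The SM4 structure.} Round $m$ adds $f_m\big(\sum_{i\ne m}z_i\big)$ to $z_m$. We assume $w\ne1$ in $\FF$, which holds for $w=4$ in characteristic 2.

(6) \emph{The MISTY structure} \cite{Ma}. Round $m$ sends $(a,b)$ to $(b,f_m(a)+b)$, where $f_m$ is a permutation.
\end{examples}

\begin{prop}\label{P:table}
These networks are $d$-diffusive, and their inverses are $d'$-diffusive, for the following values.
$$
\begin{array}{l|cccccc}
 & (1) & (2) & (3) & (4) & (5) & (6)\\ \hline
\text{\rm calls per round} & 1 & w/2 & w-1 & w-1 & 1 & 1\\
d & w & w^2/2 & w(w-1) & w(w-1) & w & 2\\
d' & w(w-1) & w^2/2 & w & w(w-1) & w & 2
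\end{array}
$$
\end{prop}

\begin{proof}
In (1)--(5), the sequence $(\lambda_m,e_m)$ is periodic with period at most $\min(d,d')$, and one period spans both $\VV^*$ and $\VV$. So only (D3) has to be checked.

In (1) we have $m\to m+1$. In the inverse network, the arrows have all the positive lengths congruent to $-1$ modulo $w$. Given $L\ge w(w-1)$, choose $a\in[w]$ with $a\equiv-L \pmod w$. Then $L-a(w-1)$ is a nonnegative multiple of $w$, so $L$ is a sum of $a$ such lengths. In (3), the index of the branch that is read drops by one from each call to the next. Hence (3) has the arrows of the inverse of (1), and its inverse has the arrows of (1).

In (2) there is an arrow from the call $(r,i)$ to the call $(r+L,i+1)$ for each odd $L\ge1$. So $(r,i)\reach(r+L,i+j)$ whenever $1\le j\le L$ and $j\equiv L\pmod 2$. For $L\ge w$, this accounts for every call of round $r+L$. In (4), the branch written by a call of round $r$ is read by every call of some round $r'\le r+w-1$. One call of round $r'$ writes the branch read by every call of round $r'+1$, and so on. In (5) we have $m\to m+1$. The same arguments apply to the inverses of (2), (4) and (5).

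In (6), let $\lambda$ be the first coordinate, $e=(1,0)$, and $M(a,b)=(b,a+b)$. After the change of coordinates, $\lambda_m=\lambda M^m$ and $e_m=M^{-m}e$. The pairs $\lambda,\lambda M$ and $e,Me$ are bases. Since $\lambda M^2e=\lambda M^3e=1$ and $\lambda M^{-1}e=-1$, the network has all arrows of lengths 2 and 3, and its inverse has all arrows of length 1.
\end{proof}

\section{Degenerate Functions of Distinct Points}

\subsection{A decomposition with bounded terms}

Let $F$ be a real function on the injective $S$-tuples from a finite set $Y$. For $j\in S$, let $\Sigma_jF$ be the function on injective $(S\setminus\{j\})$-tuples obtained by summing $F$ over all permissible values of the $j$th entry. We call $F$ \emph{degenerate} if $\Sigma_jF=0$ for all $j\in S$, and we let $\mathcal H_S$ be the space of degenerate functions. In particular, $\mathcal H_\emptyset$ consists of the constants. An element of $\mathcal H_S$ may also be regarded as a function of a longer injective tuple.

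\begin{lemma}\label{L:hoeff}
Assume $|Y|\ge10q$. Every function $F$ on the injective $q$-tuples from $Y$ can be written as $F=\sum_{S\subseteq[q]}F_S$, where $F_S\in\mathcal H_S$, and $\|F_S\|\le3^{|S|}\|F\|$ for $S\ne\emptyset$.
\end{lemma}

\begin{proof}
Set $M=|Y|-q\ge9q$ and $\gamma=(1-\frac1{8M})^{-1}$, so that $\gamma^q\le\frac{72}{71}$. We prove by induction on $r\le q$ that every function $F$ on the injective $r$-tuples from a set of size $n=M+r$ has such a decomposition with
\begin{equation}\label{eq:indhyp}
\|F_S\|\le(5/2)^{|S|}\gamma^r\|F\|\quad\text{for all }S\subseteq[r].
\end{equation}
This is clear for $r=0$, and the case $r=q$ implies the lemma.

Let $r\ge1$. For each value $v$ of the last entry, apply the inductive hypothesis to $F(\cdot,v)$, a function on tuples that avoid $v$. This gives $F=\sum_{S\subseteq[r-1]}G_S$. Here $G_S$ depends on the entries in $S\cup\{r\}$, it satisfies $\Sigma_jG_S=0$ for $j\in S$, and $\|G_S\|\le(5/2)^{|S|}\gamma^{r-1}\|F\|$.

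Fix $S$, and write $G=G_S$, $k=|S|$ and $T=S\cup\{r\}$. Since sums over two entries can be interchanged, $\Sigma_rG\in\mathcal H_S$. Regard $\varphi\in\mathcal H_{T\setminus\{i\}}$ as a function on injective $T$-tuples. Then $\Sigma_i\varphi=(n-k)\varphi$. For $j\ne i$, we have $\Sigma_j\varphi=-R_{ij}\varphi$, where $R_{ij}\varphi\in\mathcal H_{T\setminus\{j\}}$ is $\varphi$ with its $j$th argument renamed $i$. Indeed, the sum $\Sigma_j\varphi$ omits exactly one term of a vanishing sum. Consider the linear system
$$(n-k)\varphi_j-\sum_{i\ne j}R_{ij}\varphi_i=\Sigma_jG\qquad(j\in T)$$
in the unknowns $\varphi_j\in\mathcal H_{T\setminus\{j\}}$. The maps $R_{ij}$ preserve the norm and $n-k>k$, so the system has a unique solution. By construction, $G'=G-\sum_{j\in T}\varphi_j$ lies in $\mathcal H_T$.

Let $\alpha=\|\varphi_r\|$ and $\beta=\max_{j\in S}\|\varphi_j\|$, with $\beta=0$ if $S=\emptyset$. The equations with $j\in S$ give $\beta\le\alpha/(n-2k+1)\le\alpha/(8q)$. The equation with $j=r$ gives $\alpha\le\|G\|+k\beta/(n-k)\le\|G\|+\alpha/(8M)$. Therefore
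$$\alpha\le\gamma\|G\|,\qquad\beta\le\frac{\gamma}{8q}\|G\|,\qquad\|G'\|\le\frac{17}8\gamma\|G\|.$$

Now collect the terms coming from all $S$. If $r\notin S$, then $F_S$ is the term $\varphi_r$ of $G_S$, and \eqref{eq:indhyp} holds. If $r\in T$, then $F_T$ is the sum of the term $G'$ of $G_{T\setminus\{r\}}$ and of the terms $\varphi_i$ of $G_{(T\setminus\{r\})\cup\{i\}}$ for $i\in[r-1]\setminus T$. Hence
$\|F_T\|\le\big(\frac{17}8\cdot\frac25+\frac18\big)(5/2)^{|T|}\gamma^r\|F\|$, and the factor in parentheses is less than 1.
\end{proof}

From now on $Y=\VV$, and we extend every $F\in\mathcal H_S$ by zero to $\VV^S$. Then $F$ has sum zero whenever one entry runs over $\VV$ and the others are fixed.

\subsection{Cancellation of isolated queries}

Let $S$ be a set of $k\le q\le N/2$ indices, which we call \emph{queries}, and put $\ve=q/N$. For an interval $I$ of calls with composite $\EE_I$, define $\TT_IF(z)=\EX\,F(\EE_I(z))$ for $z\in\VV^S$. Since $\EE_I$ is a permutation of $\VV$, the operator $\TT_I$ maps $\mathcal H_S$ to itself.

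Fix $z\in\VV^S$. A \emph{trajectory} is an arbitrary array of increments $\xi=(\xi_{m,i})\in\FF^{I\times S}$. It determines the state of each query at each time, its inputs $x_{m,i}$, its outputs $y_{m,i}=\xi_{m,i}+\kappa_mx_{m,i}$, and a final tuple $z^\xi$. The data of query $i$ depend only on $z_i$ and the increments $\xi_{m,i}$. A query is \emph{isolated in $I$} if there is no call of $I$ at which it has the same input or the same output as another query.

For $A\subseteq S$, let $p_A(\xi)$ be the product over $m\in I$ of the following factors, in which $b$ is the number of distinct inputs $x_{m,i}$ with $i\notin A$.
\begin{itemize}
\item If $f_m$ is a random function, the factor is $N^{-b-|A|}$ provided that $x_{m,i}=x_{m,j}$ implies $y_{m,i}=y_{m,j}$ for all $i,j\notin A$. Otherwise it is 0.
\item If $f_m$ is a random permutation, the factor is $1/(N)_{b+|A|}$ provided that $x_{m,i}=x_{m,j}$ is equivalent to $y_{m,i}=y_{m,j}$ for all $i,j\notin A$. Otherwise it is 0.
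\end{itemize}
Thus $p_\emptyset$ is the true law of the trajectory. Let $\bar p_A$ be defined by applying the first rule at every call. This is a probability law: at each call, the queries in $A$ receive increments of their own, the others are grouped by input, and the increments of the groups are independent and uniform. Since $N^j/(N)_j\le\exp\big(j^2/(2(N-q))\big)\le e^{\ve k}$ for $j\le k$, we have
\begin{equation}\label{eq:dominate}
0\le p_A\le e^{\ve k|I|}\,\bar p_A .
\end{equation}

\begin{lemma}\label{L:cancel}
Assume the vectors $e_m$, $m\in I$, span $\VV$. For $F\in\mathcal H_S$ and $z\in\VV^S$,
$$\TT_IF(z)=\sum_{A\subseteq S}(-1)^{|A|}\sum_{\xi}p_A(\xi)\,F(z^\xi),$$
where $\xi$ runs over the trajectories in which no query is isolated in $I$.
\end{lemma}

\begin{proof}
First let $\xi$ run over all trajectories. If $i\in A$, then $p_A$ does not depend on the increments of $i$. As these run over $\FF^I$, the final state of $i$ covers $\VV$ uniformly, so the inner sum vanishes. Only $A=\emptyset$ remains, and it gives $\TT_IF(z)$.

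Next suppose that $i$ is isolated in $\xi$, and $i\notin A$. Adjoining $i$ to $A$ lowers each $b$ by one and changes none of the provisos, so $p_{A\cup\{i\}}(\xi)=p_A(\xi)$. The terms involving $\xi$ therefore cancel in pairs.
\end{proof}

\section{The Rank of a History}

In this section and in Section \ref{S:burn}, the network is $d$-diffusive and
\begin{equation}\label{eq:small}
\ve=q/N\le 2^{-12}/d .
\end{equation}
We consider calls $0,1,\dots,8d-1$, divided into the intervals $I_j=\{jd,\dots,jd+d-1\}$ for $0\le j\le7$. The calls in $I_1$ and $I_7$ are said to be \emph{marked}. Fix a set $S$ of $k$ queries with $1\le k\le q$, a starting tuple $z\in\Omega_S$, and subsets $A,A'\subseteq S$. Let $\bar p$ be the law on trajectories that uses $\bar p_A$ on $I_1$, $\bar p_{A'}$ on $I_7$, and $\bar p_\emptyset$ on the other intervals. Until Section \ref{S:estimate}, all trajectories lie in the support of $\bar p$.

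\subsection{Coincidences and histories}

Under $\bar p$, the queries are grouped at call $m$ into the blocks of a set partition $\sigma_m$ of $S$, and each block receives an independent uniform increment. Queries in one block have the same input. At an unmarked call, $\sigma_m$ is exactly the partition by inputs. The partition $\sigma_0$ depends only on $z$.

An \emph{input coincidence} is a call together with a pair of queries that have equal inputs there. An \emph{output coincidence} is a marked call together with a pair of queries that have equal outputs there. There are at most $10d\binom k2\le5dk^2$ potential coincidences. We order them by call, with inputs before outputs at each call, and otherwise in some fixed way. The \emph{history} $H$ of a trajectory is the set of its coincidences.

The history determines every $\sigma_m$. Introduce one variable for the increment of each block of each $\sigma_m$. All inputs and outputs are affine functions of these variables, so each coincidence in $H$ is an affine equation. Let $\rk H$ be the rank of the linear parts of these equations.

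\begin{example}\label{E:dependent}
Take the two-branch network of type 1 in characteristic 2, for which $x_{m+1,i}=x_{m-1,i}+\xi_{m,i}$. Suppose $\sigma_m=\{1,2\,|\,3,4\}$ and $x_{m-1,1}+x_{m-1,2}=x_{m-1,3}+x_{m-1,4}$. Then the input coincidences $\{1,3\}$ and $\{2,4\}$ at call $m+1$ are equivalent. So the rank can be smaller than the number of coincidences.
\end{example}

\begin{lemma}\label{L:count}
Every history $H$ has probability at most $N^{-\rk H}$. For $u\ge0$, the sum of $u^{\rk H}$ over all histories is at most $(1+u)^{5dk^2}$.
\end{lemma}

\begin{proof}
If $H$ has $v$ variables, then each trajectory with history $H$ has probability $N^{-v}$, and there are at most $N^{v-\rk H}$ such trajectories.

Let $B(H)$ consist of the coincidences in $H$ whose linear parts are not in the span of those of the earlier coincidences in $H$. Then $|B(H)|=\rk H$, and it suffices to show that $B(H)$ determines $H$. Suppose we know $H$ up to, but not including, a potential coincidence $c$. This determines the equation of $c$ and the equations of the earlier members of $H$. If the linear part of $c$ is outside the span of the earlier ones, then $c\in H$ exactly when $c\in B(H)$. If it is inside the span, then the earlier equations decide whether $c$ holds.
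\end{proof}

\subsection{Triangular lists}

Fix a trajectory and its history $H$. If $K$ is a union of blocks of $\sigma_m$, the \emph{shift} $(m,K)$ adds 1 to the variables of those blocks and leaves all other variables fixed. It adds $e_m$ to the later states of the queries in $K$. We say that a shift \emph{moves} a coincidence if it changes the value of its linear part. The following is immediate.
\begin{equation}\label{eq:nomove}
\begin{array}{l}
\text{The shift $(m,K)$ moves no coincidence at a call before $m$, no input coincidence}\\
\text{at $m$, and no coincidence whose two queries are both in $K$ or both outside $K$.}
\end{array}
\end{equation}
A \emph{triangular list} is a sequence $(c_1,s_1),\dots,(c_n,s_n)$ of coincidences in $H$ and shifts, such that $s_i$ moves $c_i$ but does not move $c_h$ for $h<i$. The linear parts of $c_1,\dots,c_n$ are then independent, so $n\le\rk H$.

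For an unmarked call $a$ and a call $b>a$, let $\JJ(a,b)$ be the finest set partition that is coarser than $\sigma_a$ and that joins the two queries of every coincidence at a call $m\le b$ with $a\reach m$. For such $m$ we have $\sigma_m\preceq\JJ(a,b)$. If $m<b$ is also unmarked, then $\JJ(m,b)\preceq\JJ(a,b)$.

\begin{lemma}\label{L:links}
Let $K$ be a union of blocks of $\JJ(a,b)$. There is a triangular list of length $|\sigma_a|_K-|\JJ(a,b)|_K$ whose coincidences are between members of $K$ at calls in $\{a+1,\dots,b\}$, and whose shifts have the form $(m,K')$ with $m\ge a$ and $K'\subseteq K$.
\end{lemma}

\begin{proof}
Start from the restriction of $\sigma_a$ to $K$. Go in order through the coincidences between members of $K$ that define $\JJ(a,b)$. Whenever the two queries $i,j$ of a coincidence $c$ lie in different blocks of the current partition, put $c$ on the list and merge those blocks. The resulting list has the stated length.

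Let $K'$ be the block containing $i$ just before the merge, and let $m$ be the call of $c$. If $c$ is an input coincidence, choose $m'\to m$ with $m'=a$ or $a\reach m'$, and pair $c$ with the shift $(m',K')$. If $c$ is an output coincidence, pair it with $(m,K')$. In either case, the input coincidences at the call of the shift have already been taken into account, so $K'$ is a union of blocks at that call. Since $i\in K'$ and $j\notin K'$, the shift changes the linear part of $c$ by $\pm\lambda_m(e_{m'})\ne0$ in the first case, and by $\pm1$ in the second. Each earlier coincidence on the list has both of its queries in a single block of the current partition, so it is not moved, by \eqref{eq:nomove}.
\end{proof}

\subsection{A lower bound for the rank}

Call a trajectory \emph{admissible} if no query is isolated in $I_1$, no query is isolated in $I_7$, and the $k$ states are distinct at the start of $I_2$ and at the start of $I_5$. For an admissible trajectory,
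\begin{equation}\label{eq:separate}
\text{any two queries have different inputs at some call of $I_2$, and at some call of $I_5$.}
\end{equation}
Otherwise they would receive the same increments throughout the interval in question. The difference of their states would then be constant and annihilated by $d$ consecutive forms $\lambda_m$, hence zero by (D2).

\begin{prop}\label{P:rank}
The history $H$ of an admissible trajectory satisfies $\rk H\ge|\sigma_0|$.
\end{prop}

\begin{proof}
We build a triangular list in two stages, using (D3) freely.

\emph{Stage 1: a list of length at least $|\sigma_0|-\frac12|\sigma_{4d}|$.} Let $K$ be a block of $\JJ(0,4d)$. Since $0\reach4d$, it is a union of blocks of $\sigma_{4d}$. If $|\sigma_{4d}|_K\ge2$, we take the list of length $|\sigma_0|_K-1$ provided by Lemma \ref{L:links} for $(a,b)=(0,4d)$.

Suppose instead that $|\sigma_{4d}|_K=1$. No query is isolated in $I_1$, so $\JJ(0,2d-1)$ has no singleton blocks. Choose $i\ne j$ in $K$ that lie in one block of $\JJ(0,2d-1)$. By \eqref{eq:separate}, they lie in different blocks of $\sigma_m$ for some $m\in I_2$. As $\sigma_m\preceq\JJ(0,m)$, it follows that
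$$|\sigma_m|_K\ge|\JJ(0,m)|_K+1 .$$
Moreover $m\reach4d$, so $K$ is a single block of $\JJ(m,4d)$. Apply Lemma \ref{L:links} to $K$, first with $(a,b)=(0,m)$ and then with $(a,b)=(m,4d)$. The call $m$ is unmarked, so by \eqref{eq:nomove} the shifts in the second list do not move the coincidences in the first. The concatenation is therefore triangular, and its length is
$$|\sigma_0|_K-|\JJ(0,m)|_K+|\sigma_m|_K-1\ge|\sigma_0|_K .$$

In both cases the list for $K$ has length at least $|\sigma_0|_K-\frac12|\sigma_{4d}|_K$. By \eqref{eq:nomove}, the lists for the different blocks $K$ can be concatenated.

\emph{Stage 2: a list of length at least $\frac12|\sigma_{4d}|$.} Let $K$ be a block of $\JJ(4d,8d-1)$. If $|\sigma_{4d}|_K\ge2$, then Lemma \ref{L:links} gives a list of length $|\sigma_{4d}|_K-1\ge\frac12|\sigma_{4d}|_K$.

Suppose instead that $|\sigma_{4d}|_K=1$, and let $i\in K$. At some call $m'\in I_7$ there is a coincidence between $i$ and another query $j$, and $j\in K$ because $4d\reach m'$. By \eqref{eq:separate}, $i$ and $j$ lie in different blocks of $\sigma_m$ for some $m\in I_5$. We have $4d\reach m\reach m'$. So $K$ is a union of blocks of $\JJ(m,8d-1)$, and one of these blocks contains both $i$ and $j$. Lemma \ref{L:links} with $(a,b)=(m,8d-1)$ now gives a list of length at least 1. As before, the lists for the different blocks $K$ can be concatenated.

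The shifts of Stage 2 occur at calls $m\ge4d$, and the call $4d$ is unmarked. Hence they do not move the coincidences of Stage 1. The two lists together form a triangular list of length at least $|\sigma_0|$.
\end{proof}

\subsection{The estimate for one degenerate function}\label{S:estimate}

Let $\TT$ be the operator $\TT_I$ for $I=\{0,\dots,8d-1\}$.

\begin{thm}\label{T:degenerate}
Let $F\in\mathcal H_S$ and $z\in\Omega_S$, and let $\sigma_0$ be the partition of $S$ by the inputs of $z$ at call $0$. Then
$$|\TT F(z)|\le\Big(\frac{14}3\Big)^{k}\Big(\frac{40dk}{N}\Big)^{|\sigma_0|}\|F\| .$$
\end{thm}

\begin{proof}
We have $\TT=\TT_{I_0}\TT_{I_1}\cdots\TT_{I_7}$, and each function $\TT_{I_j}\cdots\TT_{I_7}F$ lies in $\mathcal H_S$. By (D1), Lemma \ref{L:cancel} applies to the factors $\TT_{I_1}$ and $\TT_{I_7}$. The functions $\TT_{I_2}\cdots\TT_{I_7}F$ and $\TT_{I_5}\TT_{I_6}\TT_{I_7}F$ vanish off $\Omega_S$, so we may discard the trajectories whose states are not distinct at the start of $I_2$ or of $I_5$. Only admissible trajectories remain, and \eqref{eq:dominate} gives
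$$|\TT F(z)|\le\|F\|\,e^{8d\ve k}\sum_{A,A'\subseteq S}\bar p\,(\text{admissible}).$$
Put $\theta=40dk/N$, which is less than 1 by \eqref{eq:small}. By Proposition \ref{P:rank} and Lemma \ref{L:count},
$$\bar p\,(\text{admissible})\le\sum_{\rk H\ge|\sigma_0|}N^{-\rk H}\le\theta^{|\sigma_0|}\sum_H(N\theta)^{-\rk H}\le\theta^{|\sigma_0|}e^{k/8}.$$
There are $4^k$ pairs $(A,A')$, and $4e^{1/8+1/512}<14/3$.
\end{proof}

\section{The Security Bounds}\label{S:security}

\subsection{Nonadaptive queries}\label{S:burn}

Theorem \ref{T:degenerate} is strong when $\sigma_0$ has many blocks. We measure the presence of large blocks in a set partition $\sigma$ of $[q]$ by
\begin{equation}
\Phi(\sigma)=\frac1N\sum_{B\in\sigma}\big(29^{|B|}-1\big).
\end{equation}

\begin{lemma}\label{L:tv}
Let $z\in\Omega$, and let $\sigma$ be the partition of $[q]$ by the inputs of $z$ at call $0$. The image of $z$ under the calls $0,\dots,8d-1$ is within total variation distance $\min(1,100d\,\Phi(\sigma))$ of the uniform law on $\Omega$.
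\end{lemma}

\begin{proof}
The distance is the maximum of the difference between the two expectations of $F$, over functions $F$ on $\Omega$ with $\|F\|\le\frac12$. Decompose $F$ by Lemma \ref{L:hoeff}. The constant $F_\emptyset$ contributes nothing to the difference, and the other $F_S$ have mean zero under the uniform law. Let $b(S)$ be the number of blocks of $\sigma$ that meet $S$, and put $\theta_k=40dk/N$. By Theorem \ref{T:degenerate}, the distance is at most
$$\frac12\sum_{k\ge1}14^k\sum_{|S|=k}\theta_k^{\,b(S)} .$$
Set $Y=40d\,\Phi(\sigma)$. For each $k\geq1$,
$$28^k\sum_{|S|=k}\theta_k^{\,b(S)}\le\sum_{S\ne\emptyset}28^{|S|}\theta_k^{\,b(S)}=\prod_{B\in\sigma}\Big(1+\theta_k\big(29^{|B|}-1\big)\Big)-1\le e^{kY}-1 .$$
If $Y\le\frac25$, the distance is therefore at most
$$\frac12\sum_{k\ge1}2^{-k}(e^{kY}-1)=\frac{e^Y-1}{2-e^Y}\le\frac52\,Y .$$
The last inequality holds because the middle expression is convex in $Y$, vanishes at $0$, and is less than 1 at $\frac25$. If $Y>\frac25$, there is nothing to prove.
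\end{proof}

An adversary can make $\Phi$ very large at the first call. The next lemma shows that $2d$ preliminary calls undo this.

\begin{lemma}\label{L:burn}
Apply calls $-2d,\dots,-1$ to a fixed tuple in $\Omega$, and let $\sigma$ be the resulting partition of $[q]$ by the inputs at call $0$. Then $\EX\,\min(1,100d\,\Phi(\sigma))\le2^{12}d\ve$.
\end{lemma}

\begin{proof}
Define subspaces $U_m\subseteq\VV^*$ for $m=0,-1,\dots,-2d$ as follows. Let $U_0=\FF\lambda_0$. Put $U_m=U_{m+1}$ if $U_{m+1}$ annihilates $e_m$, and $U_m=U_{m+1}+\FF\lambda_m$ otherwise. By induction along a path, $\lambda_m\in U_m$ whenever $m\reach0$. Hence $U_{-2d}=\VV^*$, by (D3) and (D2).

Let $\pi_m$ be the partition of $[q]$ by the values of the forms in $U_m$ on the states just before call $m$, and write $\Phi_m=\Phi(\pi_m)$. Then $\pi_0=\sigma$. The partition $\pi_{-2d}$ consists of singletons, so $\Phi_{-2d}=28\ve$. We claim that, conditionally on the calls before $m$,
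\begin{equation}\label{eq:step}
\EX\,\Phi_{m+1}\le\exp\Big(\frac{\Phi_m}{1-\ve}\Big)-1 .
\end{equation}
If $U_{m+1}$ annihilates $e_m$, then $\pi_{m+1}=\pi_m$ and the claim is clear. Otherwise, refer to the blocks of $\pi_m$ as \emph{cells}. The members of a cell have the same input at call $m$, so every block of $\pi_{m+1}$ is a union of cells. Two cells with the same input are distinguished by $U_{m+1}$ and receive the same increment, so they stay apart.

Consider $j$ cells with distinct inputs, and choose $u\in U_{m+1}$ with $u(e_m)=1$. If these cells end up in one block, then $u$ takes a common value on them after the call, and that value determines their $j$ outputs. This event therefore has probability at most $N/(N)_j\le N/(N-q)^j$. Now
$$N\Phi_{m+1}=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\big(29^{|C|}-1\big),$$
where $\mathcal C$ runs over the nonempty sets of cells that lie in a common block of $\pi_{m+1}$. Its expectation is at most $\sum_{j\ge1}N(N-q)^{-j}(N\Phi_m)^j/j!$, which proves \eqref{eq:step}.

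Let $\Psi_m=\min(1,100d\,\Phi_m)$. If $\Psi_m<1$, then $t=\Phi_m/(1-\ve)$ is at most $1/(99d)$, and $e^t-1\le t(1+t)$. Together with \eqref{eq:step} and \eqref{eq:small}, this gives the conditional bound $\EX\,\Psi_{m+1}\le\big(1+\frac1{90d}\big)\Psi_m$. The same bound is trivial if $\Psi_m=1$. After $2d$ steps we obtain $\EX\,\Psi_0\le e^{1/45}\cdot2800\,d\ve\le2^{12}d\ve$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T:main}\,(a).}
First let $\EE$ have exactly $10d$ calls, numbered from $-2d$ to $8d-1$. We may assume \eqref{eq:small}, since otherwise $2^{12}dq/N>1$. Condition on the first $2d$ calls and apply Lemma \ref{L:tv}. Averaging by Lemma \ref{L:burn} gives
\begin{equation}\label{eq:one}
\ncpa_\EE(q)\le2^{12}d\,q/N .
\end{equation}

Each network defines a doubly stochastic matrix $P$ indexed by $\Omega$. Let $Q$ be the matrix with all entries equal to $1/|\Omega|$. Then $2\,\ncpa$ is the largest $\ell^1$-norm of a row of $P-Q$. This matrix norm is submultiplicative, and $P_1P_2-Q=(P_1-Q)(P_2-Q)$. Apply \eqref{eq:one} to $\ell$ consecutive runs of $10d$ calls. Any remaining calls preserve the uniform law and cannot increase the distance from it. \qed

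\subsection{Adaptive queries in both directions}

\noindent\emph{Proof of Theorem \ref{T:main}\,(b).}
Write $\EE=\EE_2\circ\EE_1$, where $\EE_1$ consists of the first $10d\ell$ calls. Let $\delta_1$ and $\delta_2$ be the nonadaptive advantages for $\EE_1$ and $\EE_2^{-1}$. Part (a) applies to both. Given $z,z'\in\Omega$, let $p_1$ and $p_2$ be the laws of $\EE_1(z)$ and $\EE_2^{-1}(z')$, and put $u=1/|\Omega|$. For $a,b\le u$ we have $ab\ge u(a+b-u)$. Consequently
\begin{align*}
\Pr[\EE(z)=z']&=\sum_{v\in\Omega}p_1(v)p_2(v)\\
&\ge u\sum_{v\in\Omega}\big(\min(p_1(v),u)+\min(p_2(v),u)-u\big)\ \ge\ (1-\delta_1-\delta_2)\,u .
\end{align*}

We finish by Patarin's argument \cite{P2}. The adversary may be taken to be deterministic and to make exactly $q$ queries, none of whose answers is already known. A possible transcript then occurs precisely when the oracle maps a certain $z\in\Omega$ to a certain $z'\in\Omega$. Its probability is $u$ for a uniformly random permutation, and at least $(1-\delta_1-\delta_2)u$ for $\EE$. So the advantage is at most $\delta_1+\delta_2$. \qed

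\medskip
Theorem \ref{T:families} follows from Theorem \ref{T:main} and Proposition \ref{P:table}, because $d,d'\le w^2$ in every case. For type 3, note that $10(d+d')=10w^2\le10(w+2)(w-1)$.

\section{Connections with Attacks and Earlier Bounds}

\subsection{Optimality}\label{S:optimal}

The following standard count shows that the range of $q$ cannot be enlarged by more than a constant factor.

\begin{prop}\label{P:optimal}
If $\EE$ has $R$ calls and $q=2RN\le N^w/2$, then $\ncpa_\EE(q)\ge1-N^{-RN}$.
\end{prop}

\begin{proof}
There are at most $N^{RN}$ choices for the round functions, hence at most that many values of $\EE(z)$. On the other hand, $|\Omega|\ge(N^w/2)^q\ge N^{2RN}$.
\end{proof}

\begin{remark}\label{R:rounds}
For $w\ge3$, the numbers of rounds in the first five rows of Theorem \ref{T:families} are optimal up to an absolute constant factor, even against two queries. Take two states that differ in one branch. In type 1 encryption and in type 2, the difference spreads to at most one new branch per round. In type 1 decryption and in type 3 encryption, successive new branches are reached at least $w-1$ calls apart. Until every branch has been reached, the two results agree in a known branch, which for a random permutation has probability less than $1/N$. So about $w$ rounds are necessary in all of these cases, and about $w^2$ rounds are necessary for type 1 under chosen ciphertexts. In the expanding and SM4 networks, the first $w-1$ rounds read at most $w-1$ linear forms, and a nonzero difference in their common kernel passes through unchanged.
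\end{remark}

\subsection{Summary of the results}

For a $d$-diffusive network, $10d$ calls bring the images of any $q$ distinct states within total variation distance $2^{12}dq/N$ of the uniform law on distinct tuples. If the inverse is $d'$-diffusive, then $10(d+d')$ calls give advantage $O(\max(d,d')\,q/N)$ against adaptive attacks in both directions. Repeating the construction $\ell$ times raises the bound to the power $\ell$. The generalized Feistel networks of types 1, 2 and 3 therefore reach the optimal order of security within a constant multiple of the number of rounds they need for diffusion, whether their round functions are random functions or random permutations.

\subsection{Some connections with the work of Hoang and Rogaway}

The proof in \cite{HR}, which builds on the coupling of Morris, Rogaway and Stegers \cite{MRS}, treats one query at a time. The coupling fails if that query collides with some other query in every group of rounds. This has probability about $(cq/N)^t$, and summing over the queries produces the leading factor $q$ in \eqref{eq:coupling}. Theorem \ref{T:main} has no such factor. By Lemma \ref{L:cancel}, a set of queries contributes only if \emph{each} of its members collides with another member of the same set, and Proposition \ref{P:rank} shows that this imposes enough equations to pay for the choice of the set. Coupling bounds for the MISTY structure are given in \cite{L}, and substitution-permutation networks with secret S-boxes are studied from the viewpoint of $q$-wise independence in \cite{LPTV}.

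\begin{remark}
We have not treated every network in \cite{HR}. For contracting and alternating networks, the domain of a round function is larger than its range, and the optimal number of queries is the size of that larger domain. Our argument does not reach this. Lemma \ref{L:count} uses a field, so the numeric variants modulo an integer are covered only when the modulus is prime. We have also made no attempt to optimize the constants $10$ and $2^{13}$. For the classical two-branch network, the six rounds of \cite{P1} are far fewer than ours, and for small $N$ the bounds of \cite{SGW} may be numerically better.
\end{remark}

\end{document}
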